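# A dimension count for the global dimension of preprojective algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hubery proved that the preprojective algebra of a connected non-Dynkin hereditary algebra has global dimension two. Here the hereditary algebra is either finite dimensional or a locally finite tensor algebra, and in the second case the preprojective algebra is also Koszul. We give one short proof for both classes. If the standard resolution were not exact on the left, the largest left ideal contained in a suitable bounded range of degrees would be nonzero. Its dimension vector would then show that the Cartan form is positive definite.

## 1. The theorem

Let $k$ be any field, acting centrally on all bimodules, and put $D=\operatorname{Hom}_k(-,k)$. Let $A$ be a finite dimensional semisimple algebra. Fix a symmetrising form $\sigma\in DA$, so that the pairing $\sigma(ab)$ is symmetric and nondegenerate. For a finite dimensional $A$-module $N$, composition with $\sigma$ is an isomorphism $\operatorname{Hom}_A(N,A)\to DN$. Write its inverse as $\xi\mapsto\overrightarrow\xi$ for right modules and $\xi\mapsto\overleftarrow\xi$ for left modules. For an algebra $R\supseteq A$, put
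$$\Omega_R=\ker(R\otimes_AR\to R),\qquad dx=1\otimes x-x\otimes 1 .$$

Following [H], we attach an algebra $T$ and an element $c\in T$ to two kinds of hereditary algebra $\Lambda$.

**Case 1.** Here $\Lambda=T_A(M)$ is the tensor algebra of a finite dimensional bimodule $M$. Put
$$T=T_A(M\oplus DM),\qquad c=\sum m_i\mu_i-\sum\nu_jn_j ,$$
where $m_i,n_j\in M$ and $\mu_i,\nu_j\in DM$ are dual bases, meaning that $m=\sum m_i\overrightarrow{\mu_i}(m)=\sum\overleftarrow{\nu_j}(m)n_j$ for all $m\in M$. For a quiver, $T$ is the path algebra of the double and $c=\sum[a,a^*]$.

**Case 2.** Here $\Lambda=A\oplus J$ is finite dimensional and hereditary with radical $J$, and $M=J/J^2$. Such a subalgebra $A$ always exists [Ch, Z], but $\Lambda$ need not be a tensor algebra. Put
$$\mho=D(D\Lambda\otimes_\Lambda\Omega_\Lambda\otimes_\Lambda D\Lambda),\qquad T=T_\Lambda(\mho),$$
and define $c\in\mho$ by
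$$c(\theta\otimes d\lambda\otimes\phi)=\theta\big(\overleftarrow\phi(\lambda)\big)-\phi\big(\overrightarrow\theta(\lambda)\big).\tag{1}$$

In both cases the **preprojective algebra** is $\Pi=T/I$, where $I=TcT$. In Case 2 this is Hubery's presentation of the algebra introduced in [BGL].

Choose primitive idempotents $e_1,\dots,e_n$, one in each simple factor of $A$. Put
$$d_i=\dim e_iAe_i,\qquad b_{ij}=\dim e_iMe_j+\dim e_jMe_i,\qquad \mathsf D=\operatorname{diag}(d_i),\qquad \mathsf B=(b_{ij}).$$
Call $\Lambda$ **connected** if the graph joining $i$ to $j$ whenever $b_{ij}\ne0$ is connected. This holds whenever $\Lambda$ or $\Pi$ is indecomposable, since a disconnected graph splits both into direct products. Call $\Lambda$ **Dynkin** if $2\mathsf D-\mathsf B$ is positive definite. Equivalently, $2-\mathsf D^{-1}\mathsf B$ is a Cartan matrix of finite type [K, Ch. 4]. (Positive definiteness excludes loops, because $2d_i$ divides $b_{ii}$.)

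**Theorem** (Hubery [H, Theorems 5.3 and 6.1]). *Let $\Lambda$ be connected and not Dynkin.*

*(a) In both cases, every right $\Pi$-module $X$ has the projective resolution*
$$0\to X\otimes_A\Pi\to X\otimes_T\Omega_T\otimes_T\Pi\to X\otimes_A\Pi\to X\to0 .$$
*The first map sends $x\otimes1$ to $x\otimes dc\otimes1$, the second is induced by $\Omega_T\subseteq T\otimes_AT$, and the third is multiplication. The left and right global dimensions of $\Pi$ equal two.*

*(b) In Case 1, $\Pi$ is Koszul for the tensor grading, and*
$$\sum_{r\ge0}(\dim e_i\Pi_re_j)_{i,j}\,t^r=\mathsf D\,(1-\mathsf D^{-1}\mathsf Bt+t^2)^{-1}.$$

### Earlier proofs

Baer, Geigle and Lenzing [BGL] obtained global dimension two for finite dimensional tame hereditary algebras. Various classes of quivers were treated by Martínez-Villa [MV] and Brenner–Butler–King [BBK], and, using tensor categories, by Malkin–Ostrik–Vybornov [MOV] and Ostrik [O].

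Etingof and Eu [EE] proved (b) for all connected non-Dynkin quivers over all fields. They reduce to an extended Dynkin subquiver. There they use the McKay correspondence, together with the result of [BGL] that the algebra is prime noetherian of Gelfand–Kirillov dimension two. Crawley-Boevey and Kimura [CK] deduce the bimodule resolution for quivers from this. For species see [S, Remark 6.11] and, in rank two, [CN]. A recent survey is [CIM].

The only proof of the full theorem known to me is Hubery's, and it treats the two cases differently.

- In Case 2 he identifies $\Pi$ with $\bigoplus_r\tau^{-r}\Lambda$, where $\tau$ is the Auslander–Reiten translate. He bounds the kernel of the left-hand map by homomorphisms from postinjective to preprojective modules. These vanish because $\Lambda$ is representation-infinite, by the theorem of Gabriel and Dlab–Ringel.
- In Case 1 he changes the orientation of $\Lambda$. Without loops this reduces the problem to Case 2. With loops he develops a graded version of the vanishing statement.

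### What is new

The new ingredient is the proof of Proposition 3. A single dimension count on one finite dimensional left ideal replaces all the arguments just described. It uses no Auslander–Reiten theory, no theorem on representation type, no change of orientation and no list of diagrams. Loops, oriented cycles and the characteristic play no role.

The count ends with the easy direction of Vinberg's characterisation of Dynkin diagrams by subadditive functions [V, HPR], which we prove by the usual sum of squares. The formal preliminaries are not new. In particular, the heredity of $T$, formula (7) and the snake lemma step in Section 4 all occur in [H]. We prove them here, so no result of [H] is assumed.

Sections 2–4 give the complete proof in Case 1. Section 5 checks that Case 2 has the same three formal properties.

## 2. Three formal properties

Grade $T$ by tensor degree, so that $T_0=A$ in Case 1 and $T_0=\Lambda$ in Case 2. Write $T=A\oplus\mathfrak m$, where $\mathfrak m=T_{>0}$ in Case 1 and $\mathfrak m=J\oplus T_{>0}$ in Case 2. The following facts are immediate.

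- Each $T_r$ is finite dimensional, and $c$ is homogeneous of positive degree.
- The ideal $\mathfrak m$ is generated on either side in degrees at most $1$.
- Each $T_{>r}$ contains a power of $\mathfrak m$. So Nakayama's lemma holds: if $Y$ is a submodule of a nonnegatively graded module and $\mathfrak mY=Y$, then $Y=0$.

Apart from these facts, the proof of (a) uses only the next lemma.

**Lemma 1.**

- **(P1)** *$T$ is left and right hereditary.*
- **(P2)** *The $A$-bimodule $V=\mathfrak m/\mathfrak m^2$ is isomorphic to $M\oplus DM$. The element $c$ lies in $\mathfrak m^2$ and commutes with $A$.*
- **(P3)** *If $Y$ is a left $T$-module, $y\in Y$, and $c\otimes y=0$ in $\mathfrak m\otimes_TY$, then $\mathfrak my=0$.*

For (P1) we use a standard observation.

**Lemma 2.** *Let $\Gamma$ be left and right hereditary. Let $N$ be a bimodule such that $X\otimes_\Gamma N$ and $N\otimes_\Gamma Y$ are projective for all right modules $X$ and left modules $Y$. Then $R=T_\Gamma(N)$ is left and right hereditary.*

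*Proof.* For a right $R$-module $X$ there is an exact sequence
$$0\to X\otimes_\Gamma N\otimes_\Gamma R\to X\otimes_\Gamma R\to X\to0 .$$
The first map is $x\otimes v\otimes t\mapsto x\otimes vt-xv\otimes t$. It is injective by inspection of top degrees, and its cokernel is $X\otimes_RR=X$. The first term is projective. The second has projective dimension at most one, since $\Gamma$ is hereditary and $R$ is projective as a left $\Gamma$-module. Hence $\operatorname{Ext}^2_R(X,-)=0$. The argument for left modules is symmetric. ∎

*Proof of Lemma 1 in Case 1.* Lemma 2 with $\Gamma=A$ gives (P1). The two sums in $c$ correspond to the identity under the bimodule isomorphisms $M\otimes_ADM\cong\operatorname{End}(M_A)$ and $DM\otimes_AM\cong\operatorname{End}({}_AM)$. So they commute with $A$, and the rest of (P2) is clear. Finally,
$$\mathfrak m\otimes_TY=(M\otimes_AY)\oplus(DM\otimes_AY)\cong\operatorname{Hom}_A(DM,Y)\oplus\operatorname{Hom}_A(M,Y).$$
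By the dual basis formulas, $c\otimes y=\sum m_i\otimes\mu_iy-\sum\nu_j\otimes n_jy$ corresponds to the pair of maps $\mu\mapsto\mu y$ and $m\mapsto-my$. This gives (P3). ∎

## 3. The dimension count

We have $\mathfrak m\otimes_T\Pi=\mathfrak m/\mathfrak mI$, so the multiplication map $\delta\colon\mathfrak m\otimes_T\Pi\to\Pi$ has kernel $I/\mathfrak mI$. Since $Ac=cA$, we also have $I=(A+\mathfrak m)cT=cT+\mathfrak mI$. Therefore
$$\Pi\xrightarrow{\ \varepsilon\ }\mathfrak m\otimes_T\Pi\xrightarrow{\ \delta\ }\Pi\to A\to0,\qquad\varepsilon(w)=c\otimes w,\tag{2}$$
is an exact sequence of $A$-$\Pi$-bimodules.

**Proposition 3.** *If $\Lambda$ is connected and not Dynkin, then $\varepsilon$ is injective.*

*Proof.* Fix $r\ge0$, and let
$$U=\{w\in\Pi:\ \Pi w\subseteq\Pi_{\le r}\}$$
be the largest left ideal contained in $\Pi_{\le r}$. It is finite dimensional. It is killed by $T_{>r}$, hence by a power of $\mathfrak m$. By (P1) the functor $\mathfrak m\otimes_T-$ is exact, so $\mathfrak m\otimes_TU$ is a subspace of $\mathfrak m\otimes_T\Pi$.

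**Step 1: exactness passes to $U$.** First note that
$$w\in\Pi_{\le r}\ \text{ and }\ \varepsilon(w)\in\mathfrak m\otimes_TU\quad\Longrightarrow\quad w\in U.\tag{3}$$
Indeed, (P3) for $Y=\Pi/U$ gives $\mathfrak mw\subseteq U$, so $\Pi w=Aw+\mathfrak mw\subseteq\Pi_{\le r}$. In particular, $U$ contains $\ker\varepsilon\cap\Pi_{\le r}$. As $r$ is arbitrary, it suffices to prove that $U=0$.

Let $z\in\mathfrak m\otimes_TU$ satisfy $\delta(z)=0$. By (2), $z=\varepsilon(w)$ for some $w\in\Pi$. The element $z$ lies in degrees at most $r+1$, because $\mathfrak m$ is generated in degrees at most $1$. Since $\varepsilon$ is homogeneous of positive degree, we may discard the components of $w$ of degree greater than $r$. Then $w\in U$ by (3). So the sequence of left $A$-modules
$$U\xrightarrow{\ \varepsilon\ }\mathfrak m\otimes_TU\xrightarrow{\ \delta\ }\mathfrak mU\to0\tag{4}$$
is exact.

**Step 2: count dimensions.** Suppose $U\neq0$, and write $U\cong\bigoplus_j(Ae_j)^{u_j}$ as a left $A$-module. Then $\dim e_iU=d_iu_i$. On modules killed by $\mathfrak m$, the exact functor $\mathfrak m\otimes_T-$ equals $V\otimes_A-$. Filtering $U$ by the powers of $\mathfrak m$ and using (P2) gives
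$$\dim e_i(\mathfrak m\otimes_TU)=\dim (e_iV\otimes_AU)=\sum_jb_{ij}u_j .$$
By (4), this number is at most $\dim e_iU+\dim e_i\mathfrak mU$. Moreover $\mathfrak mU\ne U$ by Nakayama's lemma. So the numbers
$$s_i=2d_iu_i-\sum_jb_{ij}u_j$$
are nonnegative and not all zero.

**Step 3: the form is positive definite.** If $u_i=0$, then $s_i\ge0$ forces $u_j=0$ for every neighbour $j$ of $i$. Since the graph is connected and $U\ne0$, all the $u_i$ are positive. Given $x\in\mathbb R^n$, write $x_i=u_iy_i$. The symmetry of $\mathsf B$ gives
$$x^{\mathsf t}(2\mathsf D-\mathsf B)x=\sum_is_iu_iy_i^2+\sum_{i<j}b_{ij}u_iu_j(y_i-y_j)^2\ \ge\ 0 .$$
If equality holds, the second sum shows that all the $y_i$ are equal, and the first then shows that they are zero. So $\Lambda$ is Dynkin, a contradiction. ∎

## 4. Proof of the theorem

The rest is formal. For any algebra $R\supseteq A$, the sequence $0\to\Omega_R\to R\otimes_AR\to R\to0$ splits on each side. So $\Omega_R$ is projective on each side, and every right $R$-module $X$ has an exact sequence
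$$0\to X\otimes_R\Omega_R\to X\otimes_AR\to X\to0,\qquad x\otimes dt\mapsto x\otimes t-xt\otimes1.\tag{5}$$
If $R$ is hereditary, this is a projective resolution.

**The relation bimodule.** Consider the surjection of $\Pi$-bimodules
$$\gamma\colon\Pi\otimes_A\Pi\to I/I^2,\qquad 1\otimes1\mapsto c+I^2,$$
and let $K$ be its kernel. By (P1), $I/I^2=\Pi\otimes_TI$ is a projective left $\Pi$-module, so $\gamma$ splits as a map of left modules. Hence $K/\mathfrak mK$ is the kernel of $A\otimes_\Pi\gamma$. This map is $\varepsilon\colon\Pi\to I/\mathfrak mI$, which is injective by Proposition 3. Nakayama's lemma gives $K=0$, so $\gamma$ is an isomorphism.

**The resolution.** Let $X$ be a right $\Pi$-module and take $R=T$ in (5). Tensoring (5) with the projective left module $I$ gives another exact sequence, which maps to (5) by multiplication. On the middle terms this map is the injection $X\otimes_AI\to X\otimes_AT$. On the right-hand terms it is zero, since $XI=0$. The snake lemma gives the exact sequence
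$$0\to X\otimes_TI\to X\otimes_T\Omega_T\otimes_T\Pi\to X\otimes_A\Pi\to X\to0 .$$
Its first map sends $x\otimes c$ to $x\otimes dc\otimes1$, because $xc=0$. The two middle terms are induced from projective $T$-modules, so they are projective. Finally, $\gamma$ identifies $X\otimes_TI=X\otimes_\Pi(I/I^2)$ with the projective module $X\otimes_A\Pi$. This is the resolution in (a).

**The global dimension.** Since $\gamma$ is a bimodule isomorphism, the same construction works for left modules. So both global dimensions are at most two. By Proposition 3, the sequence (2), with a zero added on the left, is a projective resolution of $A$. Applying $-\otimes_\Pi A$ turns $\varepsilon$ into the map $A\to\mathfrak m/\mathfrak m^2$, $a\mapsto ca$. This map is zero by (P2). Hence $\operatorname{Tor}_2^\Pi(A,A)\cong A\neq0$, which completes the proof of (a).

**Koszulity.** In Case 1 this resolution of $A$ reads
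$$0\to\Pi\to V\otimes_A\Pi\to\Pi\to A\to0 .\tag{6}$$
As a graded resolution, its projective terms are generated in degrees $2$, $1$ and $0$. So $\Pi$ is Koszul.

Let $H$ be the series in (b). For a finite dimensional left $A$-module $N$ we have $\dim(e_iV\otimes_AN)=\sum_jb_{ij}d_j^{-1}\dim e_jN$. Taking dimensions in (6) therefore gives $(1-\mathsf B\mathsf D^{-1}t+t^2)H=\mathsf D$, which is equivalent to the formula in (b). ∎

## 5. Proof of Lemma 1 in Case 2

Write $\Omega=\Omega_\Lambda$. In this section, unadorned tensor products and Hom spaces are over $\Lambda$.

**(P1).** For a finite dimensional left module $Y$, put $F(Y)=\operatorname{Hom}(DY\otimes\Omega,\Lambda)$. The functor $Y\mapsto DY\otimes\Omega$ is exact, and its values are projective by (5). So $F$ is also exact with projective values. Adjunction gives $F(\Lambda)=\mho$. The natural map $F(\Lambda)\otimes Y\to F(Y)$ is an isomorphism for $Y=\Lambda$, hence for all finite dimensional $Y$ by right exactness. Together with the symmetric argument for finite dimensional right modules $X$, this gives
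$$\mho\otimes Y\cong\operatorname{Hom}(DY\otimes\Omega,\Lambda),\qquad X\otimes\mho\cong\operatorname{Hom}(\Omega\otimes DX,\Lambda),\tag{7}$$
and these modules are projective.

For arbitrary $X$ and $Y$, the modules $X\otimes\mho$ and $\mho\otimes Y$ are direct limits of projectives. They are therefore flat, and flat modules over a finite dimensional algebra are projective. Now apply Lemma 2.

**The element $c$ modulo $J$.** Extend $\sigma$ to $\Lambda$ by zero on $J$, so that $A\cong DA=\sigma A\subseteq D\Lambda$. By (5) and its left-hand version, there are isomorphisms
$$J\cong DA\otimes\Omega,\quad j\mapsto\sigma\otimes dj,\qquad\qquad J\cong\Omega\otimes DA,\quad j\mapsto-dj\otimes\sigma .$$
Thus (7) with $X=Y=A$ gives isomorphisms
$$\mho/\mho J\cong\operatorname{Hom}(J_\Lambda,\Lambda),\qquad\mho/J\mho\cong\operatorname{Hom}({}_\Lambda J,\Lambda)\tag{8}$$
of $\Lambda$-$A$-bimodules and $A$-$\Lambda$-bimodules, respectively. Both $\overrightarrow\sigma$ and $\overleftarrow\sigma$ are the projection $\Lambda\to A$, so (1) gives
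$$c(\sigma\otimes dj\otimes\phi)=\phi(j),\qquad c(\theta\otimes dj\otimes\sigma)=-\theta(j).$$
Hence *each isomorphism in (8) sends the class of $c$ to the inclusion $J\hookrightarrow\Lambda$.*

**(P2).** We have $\mathfrak m/\mathfrak m^2=M\oplus(A\otimes\mho\otimes A)$. Since $J_\Lambda$ is projective, (8) gives
$$A\otimes\mho\otimes A\cong\operatorname{Hom}(J_\Lambda,A)=\operatorname{Hom}_A(M_A,A)\cong DM .$$
The class of $c$ is the composite $J\hookrightarrow\Lambda\to A$, which is zero. So $c\in\mathfrak m^2$.

Let $p\colon D\Lambda\to DA\cong A$ be restriction, a map of $A$-bimodules. Then $p(\lambda\phi)=\overleftarrow\phi(\lambda)$ and $p(\theta\lambda)=\overrightarrow\theta(\lambda)$, so (1) reads
$$c(\theta\otimes d\lambda\otimes\phi)=\sigma\big(p(\theta)\,p(\lambda\phi)-p(\theta\lambda)\,p(\phi)\big).$$
Let $a\in A$. By the symmetry of $\sigma$, replacing $\phi$ by $\phi a$ has the same effect as replacing $\theta$ by $a\theta$. This says that $ac=ca$.

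**(P3).** Since $T$ is projective as a left $\Lambda$-module, $JT\cong J\otimes T$. The quotient $\mathfrak m/JT\cong(\mho/J\mho)\otimes T$ is a projective right $T$-module. So for every left $T$-module $Y$ the sequence
$$0\to J\otimes Y\to\mathfrak m\otimes_TY\to(\mho/J\mho)\otimes Y\to0\tag{9}$$
is exact. Suppose that $c\otimes y=0$. By (8) and the projectivity of ${}_\Lambda J$, the last term of (9) is $\operatorname{Hom}({}_\Lambda J,Y)$, and the image of $c\otimes y$ there is $j\mapsto jy$. Hence $Jy=0$.

Write $\bar f\in\operatorname{Hom}(J_\Lambda,\Lambda)$ for the image of $f\in\mho$ under (8). Choose $j_s\in J$ and $f_s\in\mho$ such that $(j_s,\bar f_s)$ is a dual basis for the projective module $J_\Lambda$. Then
$$f\equiv\sum_s\bar f(j_s)f_s\pmod{\mho J}\qquad\text{for all }f\in\mho .$$
In particular $c\equiv\sum_s j_sf_s$. Since $Jy=0$, we get $0=c\otimes y=\sum_s j_s\otimes f_sy$. By (9), this sum is already zero in $J\otimes Y$. Applying $\bar f\otimes1$ gives $fy=\sum_s\bar f(j_s)f_sy=0$ for every $f\in\mho$. So both $J$ and $\mho$ kill $y$, and therefore $\mathfrak my=0$. ∎

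This completes the proof of the theorem in both cases.

## 6. A remark on twisted mesh relations

The same count applies to the algebras with mesh relations studied by Reyes and Rogalski [RR]. This section is not needed above.

Let $Q$ be a finite connected quiver with arrow space $V$, and put $\mathsf N=(\dim e_iVe_j)$. Let $\pi$ be a permutation of the vertices, and let $g$ be a linear automorphism of $V$ with $g(e_iVe_j)=e_{\pi^{-1}j}Ve_i$. Put $T=kQ$ and $c=\sum_xg(x)x$, where $x$ runs over the arrows.

**Corollary 4.** *If $\mathsf N$ has spectral radius at least $2$, then $kQ/(c)$ is Koszul with Hilbert series $(1-\mathsf Nt+\mathsf Pt^2)^{-1}$, where $\mathsf P_{ij}=\delta_{\pi i,j}$.*

*Proof.* Property (P1) is clear, and (P3) holds because the elements $g(x)$ form a basis of $V$. Also $e_ic=ce_{\pi i}$, so $Ac=cA$. Thus (2) and (4) remain exact, and $\varepsilon$ now maps $e_{\pi i}U$ into $e_i(\mathfrak m\otimes_TU)$. If $U\ne0$, Step 2 gives $(\mathsf Nu)_i\le u_i+u_{\pi i}$ for all $i$, with at least one strict inequality.

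The identity $\mathsf N_{ij}=\mathsf N_{\pi^{-1}j,\,i}$ shows that $\mathsf N$ commutes with $\mathsf P$. Iterating it also shows that every arrow lies on an oriented cycle, so $\mathsf N$ is irreducible. Summing $u$ over the powers of $\pi$ gives a vector $v\geq0$ with $\mathsf Nv\le2v$ and $\mathsf Nv\ne2v$. Pairing with a positive left Perron–Frobenius eigenvector shows that the spectral radius is less than $2$, a contradiction.

So $U=0$ for every $r$, and (6) is exact. Both assertions follow as in Section 4. ∎

By [RR, Lemma 7.6], such an algebra has this Hilbert series if and only if it is twisted Calabi–Yau of dimension two. So Corollary 4 gives, for connected quivers, the statement conjectured in the introduction of [RR].
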